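\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{satz}{Theorem}[section]
\newtheorem{lem}[satz]{Lemma}
\newtheorem{proposition}[satz]{Proposition}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newcommand{\emb}[1]{\overset{#1}{\hookrightarrow}}

\begin{document}

\title{Probabilistic Inequalities and Matrix Subspaces of $L_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Prochno and Sch\"utt proved that the spaces $\ell_M^n(\ell_N^n)$ embed uniformly into $L_1$ when a power $t^r$, $1<r<2$, separates the Orlicz function $M$ from the $2$-concave Orlicz function $N$. We give a short proof from first principles. It applies one estimate for random weights three times, and it yields an absolute constant.
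\end{abstract}

\section{Introduction}

Orlicz spaces provide many of the known subspaces of $L_1$. Bretagnolle and Dacunha-Castelle \cite{BDC} showed that $\ell_N$ embeds into $L_s$, $1\le s<2$, if $N(t)/t^s$ is increasing and $N(t)/t^2$ is decreasing. A combinatorial approach to the finite-dimensional theory was developed by Kwapie\'n and Sch\"utt \cite{KS1,KS2} and by Sch\"utt \cite{S}.

This note concerns the space $\ell_M^n(\ell_N^n)$ of real $n\times n$ matrices, normed by
$$
\|(a_{ij})\|=\Big\|\big(\|(a_{ij})_{j=1}^n\|_N\big)_{i=1}^n\Big\|_M .
$$
We prove the theorem of Prochno and Sch\"utt \cite[Theorem 1.1]{PS} in the following form, where $d$ is the Banach--Mazur distance and monotonicity is meant in the weak sense.

\begin{satz}\label{main}
Let $1<p\le r<2$. Suppose that $M$ and $N$ are Orlicz functions such that $M(t)/t^p$ is decreasing, $N(t)/t^r$ is increasing and $N(t)/t^2$ is decreasing. Then, for every $n\in\N$, the space $L_1$ has an $n^2$-dimensional subspace $E$ with
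$$
d\big(E,\ell_M^n(\ell_N^n)\big)\le 3^7 .
$$
\end{satz}

In \cite{PS} it is assumed that $p<r$, and the constant is not specified. The order of the exponents matters: for $1\le r<p\le2$ the spaces $\ell_p^n(\ell_r^n)$ do not embed uniformly into $L_1$ \cite{KS2}.

The original proof combines \cite{BDC} with long estimates for averages over three permutations. The shortest previous proof known to us is due to Schechtman \cite{Sch}, who treats general unconditional bases and also sketches the case $p=r$ for Orlicz spaces. His tensor product argument is brief, but it needs three inputs to give Theorem \ref{main}: the embedding theorem of \cite{BDC}, the description of convexity and concavity of Orlicz lattices, and Maurey's change of density theorem \cite{M}.

The proof below uses none of these, and it needs no stable random variables or combinatorial inequalities. All probability spaces are finite, and the only tools are the inequalities of Jensen and H\"older. We show in Lemma \ref{weights} that an Orlicz norm whose function lies between $t^s$ and $t^q$ is equivalent to an $L_s$-average of weighted $\ell_q$-norms. The three choices $(s,q)=(r,2)$, $(1,r)$, $(1,2)$ then give the three arrows in
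$$
\ell_M^n(\ell_N^n)\hookrightarrow \ell_M^n(\ell_r)\hookrightarrow \ell_1(\ell_r)\hookrightarrow \ell_1 .
$$

The ingredients have precedents. The first arrow is the reduction used in \cite{PS}, and the route through $\ell_1(\ell_r)$ is implicit in the sketch that ends \cite{Sch}. Generating Orlicz norms by random weights goes back to \cite{BDC,KS1,GLSW}; see also \cite{AS}. The closest statement to Lemma \ref{weights} that we know is \cite[Theorem 1.1]{ACPP}, which treats $s=1$ for smooth functions under a condition involving the third derivative. It is applied to matrix spaces in \cite{APP}. Lemma \ref{indep} is an inequality of Rosenthal--Johnson--Schechtman type \cite{R,JS}, and omitting one summand to gain independence is a device from \cite{R}. Lemma \ref{polygon} uses the concave majorant familiar from interpolation theory \cite[Chapter 2]{BS}. Our contribution is to reduce the whole theorem to these two lemmas, in forms that take only a few lines to prove.

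\section{Preliminaries and probabilistic inequalities}

By an Orlicz function we mean a convex function $M:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. Convexity implies that $M(t)/t$ is increasing.

For $1\le s<q\le2$, let $\F(s,q)$ be the class of continuous functions $\Phi:[0,\infty)\to[0,\infty)$, vanishing exactly at $0$, such that
$$
\frac{\Phi(t)}{t^s}\ \text{ is increasing}\qquad\text{and}\qquad \frac{\Phi(t)}{t^q}\ \text{ is decreasing}.
$$
Each such $\Phi$ is a strictly increasing bijection of $[0,\infty)$. Whether or not $\Phi$ is convex, we put
$$
\|x\|_\Phi=\inf\Big\{\rho>0:\ \sum_{i=1}^n\Phi(|x_i|/\rho)\le1\Big\},\qquad x\in\R^n .
$$
This expression is homogeneous and increases with each $|x_i|$. For an Orlicz function $M$ and a normed space $X$, we write $\ell_M^n(X)$ for $X^n$ with the norm $\|(\|v_i\|)_{i=1}^n\|_M$, and $\ell_M^n=\ell_M^n(\R)$.

The notation $X\emb{C}Y$ means that some linear map $T:X\to Y$ satisfies $\|x\|\le\|Tx\|\le C\|x\|$ for all $x$. These constants multiply under composition. Applying $T$ in each coordinate shows that
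\begin{equation}\label{coordinatewise}
X\emb{C}Y\quad\Longrightarrow\quad \ell_M^n(X)\emb{C}\ell_M^n(Y).
\end{equation}
If $\Omega$ is a probability space consisting of $k$ atoms, then $L_s(\Omega;X)$ is isometric to $\ell_s^k(X)$.

Let $\e_1,\dots,\e_n$ be independent uniform signs. We use Khintchine's inequality in the form
\begin{equation}\label{khintchine}
\frac1{\sqrt3}\,\|x\|_2\le\Big(\E\Big|\sum_{i=1}^n\e_ix_i\Big|^s\Big)^{1/s}\le\|x\|_2,\qquad 1\le s\le2 .
\end{equation}
Indeed, $Z=\sum_i\e_ix_i$ satisfies $\E Z^2=\|x\|_2^2$ and $\E Z^4\le3\|x\|_2^4$, and H\"older's inequality gives $\E Z^2\le(\E|Z|)^{2/3}(\E Z^4)^{1/3}$.

In the next two lemmas, $1<q\le2$ and
$$
\varphi(t)=\min(t,t^q),\qquad t\ge0 .
$$

\begin{lem}\label{indep}
Let $X_1,\dots,X_n\ge0$ be independent random variables with finitely many values, and let $S=\|(X_i)_{i=1}^n\|_q$. Then:

(i) $\E S\le1+\sum_{i=1}^n\E\varphi(X_i)$.

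(ii) If $\E S\le1$, then $\sum_{i=1}^n\E\varphi(X_i)\le2$.
\end{lem}

\noindent{\bf Proof.}
(i) By the triangle inequality and $u^{1/q}\le1+u$,
$$
S\le\Big(\sum_{X_i\le1}X_i^q\Big)^{1/q}+\sum_{X_i>1}X_i\le1+\sum_{i=1}^n\varphi(X_i).
$$

(ii) Put $S_i=\|(X_j)_{j\ne i}\|_q$. Then $S\le X_i+S_i$, so, reading terms with $X_i=0$ as $0$,
$$
S=\sum_{i=1}^n\frac{X_i^q}{S^{q-1}}\ge\sum_{i=1}^n\frac{X_i^q}{(X_i+S_i)^{q-1}} .
$$
The $i$-th term on the right is a convex decreasing function of $S_i$. Moreover, $S_i$ is independent of $X_i$ and $\E S_i\le1$. Jensen's inequality, applied with $X_i$ fixed, therefore gives
$$
1\ge\E S\ge\sum_{i=1}^n\E\,\frac{X_i^q}{(X_i+1)^{q-1}}\ge\frac12\sum_{i=1}^n\E\varphi(X_i),
$$
where the last step uses $(t+1)^{q-1}\le2\max(1,t^{q-1})$.
\hfill$\square$

\medskip

Next we write a given function, approximately, as an average of dilates of $\varphi$.

\begin{lem}\label{polygon}
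Let $\Phi\in\F(1,q)$ with $\Phi(1)=1$, and let $n\in\N$. There is a random variable $\xi\ge0$ with finitely many values such that $\E\xi=1$ and
$$
\Phi(t)-\frac1n\le\E\varphi(t\xi)\le2\Phi(t),\qquad 0\le t\le1 .
$$
\end{lem}

\noindent{\bf Proof.}
Define $g$ on $(0,1]$ by $\Phi(t)=t\,g(t^{q-1})$. Then $g$ is increasing, $g(u)/u$ is decreasing, and $g(1)=1$. For $k=0,\dots,n$ put $t_k=\Phi^{-1}(k/n)$ and $u_k=t_k^{q-1}$.

Let $h$ be the least concave function on $[0,1]$ with $h(0)\ge0$ and $h(u_k)\ge g(u_k)$ for $k=1,\dots,n$. Its graph is the upper boundary of the convex hull of the origin and the points $(u_k,g(u_k))$, $k\ge1$. Thus $h$ is affine on each $[u_{k-1},u_k]$, and $h(0)=0$, $h\le h(1)=1$. Its successive slopes therefore satisfy $m_1\ge\dots\ge m_n\ge m_{n+1}:=0$. With $c_k=u_k(m_k-m_{k+1})\ge0$, comparing slopes shows that
$$
h(u)=\sum_{k=1}^nc_k\min\Big(1,\frac u{u_k}\Big),\qquad\text{and so}\qquad \sum_{k=1}^nc_k=h(1)=1 .
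$$
Fix $u\in(0,1]$. We have $g(v)\le g(u)$ for $v\le u$ and $g(v)\le g(u)v/u$ for $v\ge u$. Hence the positive affine function $v\mapsto g(u)(1+v/u)$ lies above $g$, and so above $h$. At $v=u$ this gives $h(u)\le2g(u)$.

Let $\xi$ equal $1/t_k$ with probability $c_kt_k$ for $k=1,\dots,n$, and $0$ otherwise. This is possible because $\sum c_kt_k\le1$. Then $\E\xi=\sum c_k=1$, and for $0\le t\le1$
$$
\E\varphi(t\xi)=\sum_{k=1}^nc_kt_k\min\Big(\frac t{t_k},\frac{t^q}{t_k^q}\Big)=t\,h(t^{q-1})\le2\Phi(t).
$$
Finally, if $t_k\le t\le t_{k+1}$, then $t\,h(t^{q-1})\ge t_kh(u_k)\ge\Phi(t_k)\ge\Phi(t)-1/n$.
\hfill$\square$

\medskip

Together, the two lemmas give the estimate on which the embedding rests.

\begin{lem}\label{weights}
Let $1\le s<q\le2$, $\Phi\in\F(s,q)$ and $n\in\N$. There are random variables $\xi_1,\dots,\xi_n\ge0$ on a finite probability space such that, for all $x\in\R^n$,
$$
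\frac13\,\|x\|_\Phi\le\Big(\E\,\|(x_i\xi_i)_{i=1}^n\|_q^s\Big)^{1/s}\le3\,\|x\|_\Phi .
$$
\end{lem}

\noindent{\bf Proof.}
Replacing $\Phi(t)$ by $\Phi(ct)$ multiplies $\|\cdot\|_\Phi$ by $c$, and this factor can be absorbed into the $\xi_i$. So we may assume that $\Phi(1)=1$.

First let $s=1$. Take independent copies $\xi_i$ of the variable from Lemma \ref{polygon}, and put $X_i=|x_i|\xi_i$ and $S=\|(X_i)_{i=1}^n\|_q$. If $\|x\|_\Phi=1$, then all $|x_i|\le1$, and Lemmas \ref{indep}(i) and \ref{polygon} give
$$
\E S\le1+2\sum_{i=1}^n\Phi(|x_i|)=3 .
$$
If $\E S=1$, then $|x_i|=\E X_i\le1$ for all $i$, and Lemmas \ref{polygon} and \ref{indep}(ii) give
$$
\sum_{i=1}^n\Phi(|x_i|)\le1+\sum_{i=1}^n\E\varphi(X_i)\le3 .
$$
Since $\Phi(t/3)\le\Phi(t)/3$, this implies $\|x\|_\Phi\le3$. Both inequalities now follow by homogeneity.

For general $s$, the function $\Psi(t)=\Phi(t^{1/s})$ belongs to $\F(1,q/s)$. Let $\eta_i$ be the variables just obtained for $\Psi$, and put $\xi_i=\eta_i^{1/s}$. Then
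$$
\|x\|_\Phi^s=\|(|x_i|^s)_{i=1}^n\|_\Psi,\qquad
\|(x_i\xi_i)_{i=1}^n\|_q^s=\|(|x_i|^s\eta_i)_{i=1}^n\|_{q/s},
$$
so the assertion holds with the constant $3^{1/s}\le3$.
\hfill$\square$

\section{The embedding of $\ell_M^n(\ell_N^n)$ into $L_1$}

Lemma \ref{weights} yields two embeddings. The first is the finite-dimensional form of the theorem of Bretagnolle and Dacunha-Castelle.

\begin{proposition}\label{inner}
Let $1\le s<2$ and let $N\in\F(s,2)$ be an Orlicz function. For every $n\in\N$ there is a $k\in\N$ with $\ell_N^n\emb{9\sqrt3}\ell_s^k$.
\end{proposition}

\noindent{\bf Proof.}
Take the $\xi_i$ from Lemma \ref{weights} for $\Phi=N$ and $q=2$, and take signs $\e_i$ independent of them. Applying (\ref{khintchine}) with the $\xi_i$ fixed, and then Lemma \ref{weights}, we obtain
$$
\frac1{3\sqrt3}\,\|x\|_N\le\Big(\E\Big|\sum_{i=1}^n\e_i\xi_ix_i\Big|^s\Big)^{1/s}\le3\,\|x\|_N .
$$
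So $x\mapsto3\sqrt3\sum_i\e_i\xi_ix_i$ is the required map into $L_s$ of a finite probability space.
\hfill$\square$

\begin{proposition}\label{outer}
Let $1<r<2$ and let $M\in\F(1,r)$ be an Orlicz function. For all $n,k\in\N$ there is a $j\in\N$ with $\ell_M^n(\ell_r^k)\emb{9}\ell_1^j(\ell_r^{nk})$.
\end{proposition}

\noindent{\bf Proof.}
Take the $\xi_i$ from Lemma \ref{weights} for $\Phi=M$, $s=1$ and $q=r$, defined on a finite probability space $\Omega$. Send $v=(v_i)_{i=1}^n\in\ell_M^n(\ell_r^k)$ to the random vector $(\xi_iv_i)_{i=1}^n\in\ell_r^{nk}$. Its norm in $L_1(\Omega;\ell_r^{nk})$ is
$$
\E\Big(\sum_{i=1}^n\xi_i^r\|v_i\|_r^r\Big)^{1/r}.
$$
By Lemma \ref{weights} with $x_i=\|v_i\|_r$, this lies between $\frac13\|v\|$ and $3\|v\|$. Multiplying the map by $3$ completes the proof.
\hfill$\square$

\bigskip

\noindent{\bf Proof of Theorem \ref{main}.}
We have $N\in\F(r,2)$ by assumption. Also $M\in\F(1,r)$, because $M$ is convex and $p\le r$. Finally, the function $t^r$ belongs to $\F(1,2)$. We apply Proposition \ref{inner} to $N$ with $s=r$, then Proposition \ref{outer} to $M$, and then Proposition \ref{inner} to $t^r$ with $s=1$. In view of (\ref{coordinatewise}), there are $k,j,m\in\N$ such that
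$$
\ell_M^n(\ell_N^n)\ \emb{9\sqrt3}\ \ell_M^n(\ell_r^k)\ \emb{9}\ \ell_1^j(\ell_r^{nk})\ \emb{9\sqrt3}\ \ell_1^j(\ell_1^m)=\ell_1^{jm}.
$$
The last space is isometric to the span of $jm$ disjointly supported nonzero functions in $L_1$. The image $E$ of $\ell_M^n(\ell_N^n)$ has dimension $n^2$, and the product of the three constants is $3^7$.
\hfill$\square$

\end{document}
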